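\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sres}{\operatorname{Sres}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfL}{\boldsymbol{\Lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Subresultants in Multiple Roots via the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
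We give a short proof of the Poisson-like formula of D'Andrea, Krick
and Szanto for multivariate subresultants in multiple roots. One change
of basis makes the complex defining the subresultant block triangular,
and the formula is read off the diagonal. The proof works over any
field and uses no Macaulay matrices, extraneous factors or
perturbations.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Th.~3.4]{DKS13}, D'Andrea, Krick and Szanto expressed the
subresultants of $n+1$ polynomials in $n$ variables through the common
roots of the first $n$ of them, with no restriction on the
multiplicities. They had treated simple roots in \cite{DKS06},
generalizing both Poisson's product formula for the resultant and
Hong's formula \cite{Hon99} for univariate subresultants. The
subresultants in question are those of Chardin \cite{Cha95}, who
defined them as determinants of Koszul complexes.

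\smallskip
The proof in \cite{DKS13}, the only one we know of, starts from a
further theorem of Chardin \cite{Cha94}: the determinant of a
Macaulay-type matrix is the subresultant times an extraneous factor
$\cE(t)$. That matrix is multiplied by a Vandermonde-type matrix, a
minor which appears is factored as in \cite{DKS06}, and $\cE(t)$ is
cancelled. Since $\cE(t)$ may vanish, the system then has to be
perturbed as in \cite{Can90}, the dual basis lifted to the perturbed
system, and the denominators controlled as the parameter is set to
zero.

\smallskip
Here we work with the complex that defines the subresultant, and none
of these steps is needed. We subtract from each monomial outside a
basis of the quotient algebra its normal form. This makes the complex
block triangular, and the product of the determinants of the diagonal
blocks is the desired formula. Simple roots play no special role, and
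no result of \cite{DKS06,DKS13,Cha94} is used. Besides linear algebra,
we rely only on the definition and the vanishing property of
subresultants, and on the acyclicity of the Koszul complex of a regular
sequence. The argument also removes two hypotheses of \cite{DKS13}: the
field is arbitrary, and the basis monomials of low degree need not be
Macaulay's.

\smallskip
The tools are classical. The multiplicativity of determinants of
complexes can be found in \cite[\S3]{Mil66} and \cite[App.~A]{GKZ94}.
Sorting by degree to bring out the leading forms goes back to Macaulay
\cite{Mac02}, and was applied to subresultant matrices by D'Andrea and
Jeronimo \cite[Sec.~5]{DJ05}. Comparing the Koszul complexes with and
without the last polynomial is a standard device, used for sparse
resultants in \cite[Sec.~4]{DJ24}. For Poisson's formula as a
determinant in the quotient algebra, see \cite[Prop.~2.7]{Jou91}. Our
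contribution is to combine these in a single triangular decomposition.

\smallskip
The text is arranged as follows. Section~\ref{uni} shows the role of
normal forms in one variable, where they are remainders, by reproving
\cite[Th.~2.5]{DKS13} with its exact signs. Section~\ref{multi}, which
can be read independently, contains the proof of the multivariate
formula (Theorem~\ref{main}) and an example.

\section{Univariate Case: Subresultants and remainders}\label{uni}

\subsection{Notation}
Let $K$ be a field, and let
\[
f=\prod_{i=1}^m(z-\alpha_i)^{d_i}\quad\mbox{and}\quad
g=\prod_{j=1}^n(z-\beta_j)^{e_j}
\]
have degrees $d$ and $e$, where the $\alpha_i\in K$ are distinct and so
are the $\beta_j\in K$. Write $\ov A$ and $\ov B$ for the two lists of
roots with multiplicities. For $h\in K[z]$, let $h(\ov A)\in K^d$ be
the row that lists, for $i=1,\dots,m$, the first $d_i$ Taylor
coefficients of $h$ at $\alpha_i$. It vanishes exactly when $f$
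divides $h$.

The \emph{generalized Vandermonde matrix} $V_u(\ov A)$ has rows
$z^i(\ov A)$, and the \emph{generalized Wronskian matrix}
$W_{g,u}(\ov A)$ has rows $(z^ig)(\ov A)$, for $0\le i<u$. The matrix
$V(\ov A):=V_d(\ov A)$ is invertible, as $f$ divides no non-zero
polynomial of degree less than $d$. The same notation applies to
$\ov B$.

Let $0\le t\le d<e$ or $0\le t<d=e$. The subresultant
$\Sres_t(f,g)\in K[x]$ is the determinant with rows
\[
\big(h_{d+e-t-1},\dots,h_{t+1},h(x)\big),\qquad
h=z^{e-t-1}f,\dots,f,\ z^{d-t-1}g,\dots,g,
\]
where $h_j$ is the coefficient of $z^j$ in $h$. We let $X$ be the
column with entries $1,x,\dots,x^t$.

\subsection{The formula in one variable}

\begin{theorem}[{\cite[Th.~2.5]{DKS13}}]
With $c:=\max\{e\bmod 2,\ (d-t)\bmod 2\}$,
\begin{align*}
\Sres_t(f,g)&=\frac{(-1)^{d-t}}{\det V(\ov A)}\,
\det\begin{pmatrix}V_{t+1}(\ov A)&X\\ W_{g,d-t}(\ov A)&0\end{pmatrix}\\
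&=\frac{(-1)^{c}}{\det V(\ov A)\,\det V(\ov B)}\,
\det\begin{pmatrix}V_{t+1}(\ov A)&0&X\\
V_{d+e-t}(\ov A)&V_{d+e-t}(\ov B)&0\end{pmatrix}.
\end{align*}
\end{theorem}

\begin{proof}
Call the two matrices $M_1$ and $M_2$. If $t=d$, then
$\Sres_t(f,g)=f(x)$, and row operations turn the last row of $M_1$ into
$(f(\ov A),f(x))=(0,f(x))$, which gives the first equality.

If $t<d$, let $(P\mid Q)$ be the coefficient matrix, in the basis
$1,\dots,z^{d-1}$, of the remainders of $g,\dots,z^{d-t-1}g$ modulo
$f$, where $P$ has $t+1$ columns. The quotients have degree less than
$e-t$, so each $z^ig$ may be replaced by its remainder in
$\Sres_t(f,g)$. The rows of $f$ then split off a unitriangular block.
In the other block, reverse the rows and the columns, and use the
columns of $Q$ to clear the powers $x^j$ with $j>t$. This gives
$\Sres_t(f,g)=\det(PX\mid Q)$. On the other hand
$W_{g,d-t}(\ov A)=(P\mid Q)V(\ov A)$, so
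\[
\frac{\det M_1}{\det V(\ov A)}
=\det\begin{pmatrix}\Id&0&X\\ P&Q&0\end{pmatrix}
=\det(Q\mid -PX)=(-1)^{d-t}\det(PX\mid Q).
\]

For the second equality we argue as in \cite[Lem.~3]{DHKS07}. In the
lower part of $M_2$, row operations replace the rows of $z^{e+i}$ by
those of $z^ig$, for $0\le i<d-t$. Since $(z^ig)(\ov B)=0$, we get
$\det M_2=(-1)^{e(d-t+1)}\det V(\ov B)\det M_1$. Finally,
$d-t+e(d-t+1)\equiv c\pmod 2$.
\end{proof}

\section{Multivariate Case: A block triangular complex}\label{multi}

\subsection{Notation}\label{notation}
Let $K$ be any field and $\bfx=(x_1,\dots,x_n)$. We write $K[\bfx]_j$
for the space of polynomials of degree at most $j$, which is zero for
$j<0$, and $\langle\,\cdot\,\rangle$ for linear span. Let
$f_1,\dots,f_{n+1}\in K[\bfx]$ have positive degrees
$D_1,\dots,D_{n+1}$, and let $\wt f_i$ be the homogeneous part of
degree $D_i$ of $f_i$. Set
\[
I:=(f_1,\dots,f_n),\qquad A:=K[\bfx]/I,\qquad D:=D_1\cdots D_n.
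\]

Let $\tau_j$ be the number of monomials
$x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ of degree $j$ with
$\alpha_i<D_i$ for all $i$; we call these \emph{Macaulay's monomials}.
For each $j$, let $\cT_j$ be any set of $\tau_j$ monomials of degree
$j$. Put $\cT_{\le j}:=\bigcup_{i\le j}\cT_i$ and
$\cT:=\bigcup_j\cT_j$, so that $|\cT|=D$. Fix $t\ge0$ and set
\[
u:=t-D_{n+1},\qquad \cR:=\cT_{\le u},\qquad
\cT^*:=\cT\setminus\cT_{\le t}.
\]
Let $\cS\subset K[\bfx]_t$ be a set of $\tau_{u+1}+\dots+\tau_t$
monomials. This number is $\cH_{D_1\dots D_{n+1}}(t)$, where
$\cH_{D_1\dots D_r}$ is the Hilbert function of a regular sequence of
$r$ forms of degrees $D_1,\dots,D_r$ in $r$ variables. Note that
$|\cS|+|\cR|=|\cT_{\le t}|$.

\subsection{Subresultants and determinants of complexes}
The material in this subsection is standard. Let
\[
C:\quad 0\to C_q\xrightarrow{\ \partial\ }\cdots
\xrightarrow{\ \partial\ }C_1\xrightarrow{\ \partial\ }C_0\to0
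\]
be a complex of finite-dimensional vector spaces, each with a given
basis. A \emph{splitting} of $C$ consists of families $b_p$ in $C_p$,
with $b_0=b_{q+1}=\emptyset$, such that $(\partial b_{p+1},b_p)$ is a
basis of $C_p$ for every $p$. A complex with a splitting is clearly
exact. Conversely, an exact complex has a splitting made of given basis
vectors: choose $b_p$ so that $\partial b_p$ is a basis of
$\partial C_p$. If $\delta_p$ is the determinant of
$(\partial b_{p+1},b_p)$ in the given basis of $C_p$, then
\[
\det C:=\prod_p\delta_p^{(-1)^p}.
\]
This does not depend on the splitting, since changing $b_p$ multiplies
$\delta_p$ and $\delta_{p-1}$ by the same factor. For a single map
$C_1\to C_0$ it is the usual determinant. A unitriangular change of
basis preserves $\det C$, and moving every term from position $p$ to
position $p+1$ inverts it.

We say that $C$ is \emph{block triangular} for a partition
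$B^1,\dots,B^\ell$ of the union of its bases if
$\partial B^i\subset\langle B^1\cup\dots\cup B^i\rangle$ for all $i$.
Keeping only the $B^i$-component of $\partial$ then makes
$\langle B^i\rangle$ a complex, the $i$-th \emph{diagonal block}.

\begin{lemma}\label{block}
If the diagonal blocks of a block triangular complex $C$ are exact,
then $C$ is exact, and $\det C$ is, up to sign, the product of their
determinants.
\end{lemma}

\begin{proof}
Choose a splitting of each block and let $(b_p)$ be their union. After
reordering, the matrix of $(\partial b_{p+1},b_p)$ is block triangular,
with the corresponding matrices of the blocks on its diagonal. So
$(b_p)$ is a splitting of $C$, and each $\delta_p$ is, up to sign, the
product of those of the blocks.
\end{proof}

Let $F_1,\dots,F_r$ be forms of degrees $D_1,\dots,D_r$ in $r$
variables. For a monomial $m$ and
$J=\{i_1<\dots<i_p\}\subset\{1,\dots,r\}$, consider the symbol
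$m\eps_J$, of degree $\deg m+\sum_{i\in J}D_i$, with
$m\eps_\emptyset=m$. The symbols of degree $j$ form the basis of the
\emph{Koszul complex} $\Kos_j(F)$, where $m\eps_J$ lies in position
$p=|J|$ and
\[
\partial(m\eps_J)=\sum_{\nu=1}^p(-1)^{\nu-1}\,
mF_{i_\nu}\,\eps_{J\setminus\{i_\nu\}}.
\]

\begin{definition}[{\cite{Cha95}; see also \cite[Sec.~3]{DJ05}}]
Let $E$ be a set of $\cH_{D_1\dots D_r}(j)$ monomials of degree $j$.
The \emph{subresultant} $\Delta^{(j)}_E$ is the determinant of
$\Kos_j(F)/\langle E\rangle$ for forms with indeterminate coefficients,
or $0$ if that complex is not exact.
\end{definition}

Chardin shows that $\Delta^{(j)}_E$ is a polynomial over $\mathbb Z$ in
these indeterminates, so it can be evaluated at forms $F$ over any
field. We use two properties of the value.

\begin{itemize}
\item[(P1)] If $E$ does not span the forms of degree $j$ modulo
$(F_1,\dots,F_r)$, then $\Delta^{(j)}_E(F)=0$.
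\item[(P2)] If $\Kos_j(F)/\langle E\rangle$ is exact, then its
determinant is $\pm\Delta^{(j)}_E(F)$.
\end{itemize}
The first is part of \cite[Th.~2]{Cha95}. For the second, take a
splitting made of basis vectors. Its $\delta_p$ are integer polynomials
in the coefficients which do not vanish at $F$. Hence it is also a
splitting for indeterminate coefficients, and the identity
$\Delta^{(j)}_E=\pm\prod_p\delta_p^{(-1)^p}$ can be evaluated at $F$.

\smallskip
In the setting of Section~\ref{notation}, we write
$\wt\Delta_{\cT_j}:=\Delta^{(j)}_{\cT_j}(\wt f_1,\dots,\wt f_n)$, which
is $1$ for $j<0$. We write $\Delta_\cS(f_1,\dots,f_{n+1})$ for the
subresultant of the homogenizations $f_1^h,\dots,f_{n+1}^h$ with
respect to $\cS$ homogenized to degree $t$. We set the homogenizing
variable equal to $1$. Thus $\Kos_t(f^h)$ has as basis the $m\eps_J$ of
degree \emph{at most} $t$, with $m$ a monomial in $\bfx$, and its
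differential is given by the $f_i$.

\subsection{The Poisson-like formula}

\begin{definition}
Let $\bfL=\{\Lambda_1,\dots,\Lambda_D\}$ be a basis of the dual space
$A^*$. We denote by $V_\cT(\bfL)$ and $\cO_\cS(\bfL)$ the $D\times D$
matrices with rows $(\Lambda_1(h),\dots,\Lambda_D(h))$, where $h$ runs
over $\cT$ for the first, and over the list $\cS,\ \cT^*,\ \cR f_{n+1}$
for the second.
\end{definition}

\begin{theorem}\label{main}
Assume that $f_1,\dots,f_n$ have no roots at infinity, i.e.\ that $0$
is the only common zero of $\wt f_1,\dots,\wt f_n$ in $\ov K^n$, and
that $\cT$ is a basis of $A$. Then for every $t\ge0$, every set
$\cS\subset K[\bfx]_t$ of $\cH_{D_1\dots D_{n+1}}(t)$ monomials and
every basis $\bfL$ of $A^*$,
\[
\Delta_\cS(f_1,\dots,f_{n+1})=\pm
\Bigg(\prod_{j=t-D_{n+1}+1}^{t}\wt\Delta_{\cT_j}\Bigg)\,
\frac{\det\cO_\cS(\bfL)}{\det V_\cT(\bfL)}.
\]
\end{theorem}

Theorem~3.4 of \cite{DKS13} is the case where $K$ is algebraically
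closed of characteristic zero and $\cT_j$ consists of Macaulay's
monomials for all $j\le u$. Our $\cR$ is then the set $\cR$ used there.

\begin{proof}
The \emph{normal form} of a polynomial is the unique element of
$\langle\cT\rangle$ congruent to it modulo $I$.

\smallskip\noindent
$\bullet$ \emph{Normal forms do not raise the degree.}
Let $A_j$ be the image of $K[\bfx]_j$ in $A$, and let $\wt A_j$ be the
degree $j$ part of $K[\bfx]/(\wt f_1,\dots,\wt f_n)$. As there are no
roots at infinity, $\wt f_1,\dots,\wt f_n$ is a regular sequence. So
the only homology of $\Kos_j(\wt f)$ is $\wt A_j$, in position $0$, and
$\dim\wt A_j=\tau_j$ (see \cite[Sec.~1.6 and 2.1]{BH93}).

Each $\wt f_i$ is congruent modulo $I$ to a polynomial of lower degree,
so there is a natural surjection $\wt A_j\to A_j/A_{j-1}$. Hence
$\dim A_j\le\tau_0+\dots+\tau_j=|\cT_{\le j}|$. Being linearly
independent, $\cT_{\le j}$ is therefore a basis of $A_j$ for every $j$,
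which is the claim.

It follows that $\cT_j$ is independent in $A_j/A_{j-1}$, so it is a
basis of $\wt A_j$. In other words, $\langle\cT_j\rangle$ is a
complement to the image of the last map of $\Kos_j(\wt f)$. Using (P2),
we conclude that
\begin{equation}\label{leading}
\wt C^{\,j}:=\Kos_j(\wt f)/\langle\cT_j\rangle\ \mbox{ is exact,}
\quad\mbox{and}\quad\det\wt C^{\,j}=\pm\wt\Delta_{\cT_j}.
\end{equation}

\smallskip\noindent
$\bullet$ \emph{The quotient of determinants.}
Let $N$ be the square matrix of the normal forms of
$\cS,\ \cR f_{n+1}$ in the basis $\cT_{\le t}$. By linearity,
$\cO_\cS(\bfL)V_\cT(\bfL)^{-1}$ is the matrix of the normal forms of
$\cS,\ \cT^*,\ \cR f_{n+1}$ in the basis $\cT$. The rows of $\cT^*$ are
unit vectors, and expanding along them gives
\begin{equation}\label{ratio}
\det\cO_\cS(\bfL)/\det V_\cT(\bfL)=\pm\det N.
\end{equation}
If $\det N=0$, then $\langle\cS\rangle+f_{n+1}A_u\ne A_t$, because
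$\cR$ spans $A_u$. So $\Delta_\cS(f_1,\dots,f_{n+1})=0$ by (P1), and
the formula holds. From now on $N$ is invertible.

\smallskip\noindent
$\bullet$ \emph{The triangular form.}
Let $C$ be $\Kos_t(f^h)$ with an extra basis vector $[s]$ in position
$1$ for each $s\in\cS$, where $\partial[s]=s$. The vectors $[s]$ and
$s$ span an exact subcomplex of determinant $\pm1$, with quotient
$\Kos_t(f^h)/\langle\cS\rangle$. If $C$ is exact, then so is this
quotient, and $\Delta_\cS(f_1,\dots,f_{n+1})=\pm\det C$ by
Lemma~\ref{block} and (P2).

For $J\subset\{1,\dots,n\}$, write $m\eps_J\eps$ for
$m\eps_{J\cup\{n+1\}}$. For a monomial $m\notin\cT$, put
\[
\widehat m:=m-(\mbox{normal form of }m)\ \in I.
\]
In the basis of $C$, replace $m$ by $\widehat m$ and $m\eps$ by
$\widehat m\eps$ whenever $m\notin\cT$. Since normal forms do not raise
the degree, this is a unitriangular change of basis of $C$. Also, since
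$I\cap\langle\cT\rangle=0$,
\begin{equation}\label{coord}
h=\sum_m h_m\,m\in I\quad\Longrightarrow\quad
h=\sum_{m\notin\cT}h_m\,\widehat m.
\end{equation}
Partition the new basis, in this order, into
\[
B_0,\ \dots,\ B_t,\qquad B_0\eps,\ \dots,\ B_u\eps,\qquad B_*,
\]
where the middle group is absent if $u<0$, and
\begin{align*}
B_j&:=\{\widehat m:\ m\notin\cT,\ \deg m=j\}\\
&\qquad\cup\{m\eps_J:\ \emptyset\ne J\subset\{1,\dots,n\},\
\deg(m\eps_J)=j\},\\
B_*&:=\cT_{\le t}\ \cup\ \{[s]:s\in\cS\}\ \cup\ \cR\eps.
\end{align*}
We check that $C$ is block triangular and identify its diagonal blocks.

\begin{enumerate}
\item[(a)] The differential kills $\widehat m$ and sends
$m\eps_J\in B_j$ to $\sum_{i\in J}\pm mf_i\,\eps_{J\setminus\{i\}}$.
This lies in $\langle B_0\cup\dots\cup B_j\rangle$, by \eqref{coord} if
$|J|=1$ and obviously otherwise. Its $B_j$-coordinates are found by
replacing $f_i$ with $\wt f_i$ and, if $|J|=1$, discarding the
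monomials of $\cT_j$. So the block of $B_j$ is $\wt C^{\,j}$.

\item[(b)] For $w\in B_j$ with $j\le u$ we have
$\partial(w\eps)=(\partial w)\eps\pm f_{n+1}w$. The last term has
degree at most $t$ and lies in $\langle B_0\cup\dots\cup B_t\rangle$,
by \eqref{coord} if $w=\widehat m$ and obviously otherwise. The first
term is described by (a). So the block of $B_j\eps$ is $\wt C^{\,j}$
moved up one position.

\item[(c)] We have $\partial[s]=s$, and $\partial(m\eps)=mf_{n+1}$ for
$m\in\cR$. As every $\widehat m$ lies in $I$, the
$\cT_{\le t}$-component of a polynomial in the new basis is its normal
form. So the block of $B_*$ is a single map, from position $1$ to
position $0$, with matrix $N$.
\end{enumerate}

All these blocks are exact. By Lemma~\ref{block} and \eqref{leading},
$C$ is exact and
\[
\Delta_\cS(f_1,\dots,f_{n+1})=\pm\det C
=\pm\prod_{j=0}^{t}\wt\Delta_{\cT_j}\cdot
\prod_{j=0}^{u}\wt\Delta_{\cT_j}^{-1}\cdot\det N.
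\]
Together with \eqref{ratio}, this is the formula.
\end{proof}

\begin{remark}
As the $\cT_j$ may be chosen freely in all degrees,
Theorem~\ref{main} applies to every system without roots at infinity.
Indeed, if each $\cT_j$ is a monomial basis of $\wt A_j$, then $\cT$
spans $A$, and $\dim A=D$ by B\'ezout's theorem. To obtain an
expression in the roots, one takes for $\bfL$ a basis of differential
operators evaluated at them, as in \cite[Cor.~3.7]{DKS13}.
\end{remark}

\begin{example}
We finish with a case in which the proof in \cite{DKS13} needs the
perturbation. Let $f_1=ax_2$ and $f_2=bx_1^2$ with $ab\ne0$, so that
the origin is a double root, and let $f_3=c_0+c_1x_1+\cdots$ be a cubic
with $c_0\ne0$. Take $t=3$, $\cS=\{x_1\}$ and $\cT=\{1,x_1\}$. The
extraneous factor $\cE(3)$ is the coefficient of $x_1$ in $f_1$, which
is zero.

Let $\bfL$ consist of the value and the $x_1$-derivative at the origin.
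Then $V_\cT(\bfL)=\Id$, $\cR=\{1\}$, $\wt\Delta_{\cT_1}=\pm a$, and
both $\wt\Delta_{\cT_2}$ and $\wt\Delta_{\cT_3}$ are $\pm a^2b$.
Theorem~\ref{main} gives
\[
\Delta_\cS(f_1,f_2,f_3)=\pm a^5b^2
\det\begin{pmatrix}0&1\\ c_0&c_1\end{pmatrix}=\pm a^5b^2c_0.
\]
To compare with the definition, note that
$\Kos_3(f^h)/\langle x_1\rangle$ has the shape
$0\to K\to K^{10}\to K^9\to0$, with
$\partial\eps_{\{1,2\}}=ax_2\eps_{\{2\}}-bx_1^2\eps_{\{1\}}$. Take
$b_2=\{\eps_{\{1,2\}}\}$, and let $b_1$ consist of all basis vectors in
position $1$ except $x_2\eps_{\{2\}}$. Then $\delta_0=\pm a^6b^2c_0$,
$\delta_1=\pm a$ and $\delta_2=1$, which gives the same value.
\end{example}

\end{document}
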